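\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmz}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Mh}{\widehat{\mathcal M}}
\newcommand{\V}{\mathcal V}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathrm d}
\newcommand{\src}{\mathbf s}
\newcommand{\trg}{\mathbf t}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Extensions of Lie Brackets without Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate arbitrary extensions of Lie algebroids. The Weinstein groupoid is
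presented by generators and relations, and we give a necessary and sufficient
condition for integrability. No complete connection is needed, the extension
need not be clean, and its base need not be integrable. We also determine
exactly when the homotopy sequence is exact for an extension and all its
pull-backs. Finally, we show that a semi-direct product of integrable Lie
algebroids can fail to be integrable, which answers a question of Moerdijk and
Mr\v{c}un.
\end{abstract}

\maketitle

\section*{Introduction}

To integrate a Lie algebroid that is assembled from two simpler ones, it is
natural to integrate the pieces and then to measure how they interact. So far
this has been carried out for general extensions only when parallel transport
exists for all time. The purpose of this paper is to do without that
assumption.

Throughout, $\pi:A_E\to A_B$ is an \emph{extension}, that is, a fibrewise
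surjective morphism of Lie algebroids over a surjective submersion $p:E\to B$.
Its kernel is denoted $\K$:
$$\K\hookrightarrow A_E\twoheadrightarrow A_B.$$
The inclusion induces a morphism $\iota:\G(\K)\to\G(A_E)$ of Weinstein
groupoids, whose kernel $\M$ is the \emph{monodromy groupoid}.

Assuming a complete Ehresmann connection, Brahic \cite{Br} described $\G(A_E)$
and showed that $\M$ is the image of a transgression defined on $\pi_2(A_B)$.
He also proved that $A_E$ is then integrable if $\K$ and $A_B$ are integrable,
$\M$ is discrete near identities, and the extension is \emph{clean}, meaning
that $\pi$ is onto on isotropy Lie algebras. Brahic and Zhu \cite{BZ} placed
the transgression in a long exact sequence. Brahic and Fernandes \cite{BF}
obtained a necessary and sufficient condition for coupling Dirac structures,
where $A_B=TB$. Both works keep the complete connection, and it is still part
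of the definition of a fibration in \cite{BFr}. It is a strong requirement:
over $TB$ it is equivalent to local triviality \cite{dH,Fr}. Without it, there
are results for special classes, such as certain semi-direct products
\cite{MM} and pull-back algebroids \cite{Al}.

Section \ref{sec:gen} fixes the notation, and Section \ref{sec:conn} explains
how to use a connection locally. In Section \ref{sec:lift} we find the
hypothesis that should replace completeness. We call an extension
\emph{$n$-complete} if, after pulling back along any $A_B$-path, the inclusion
of each fibre is bijective on $\pi_0,\dots,\pi_n$. No connection enters this
definition, and it is strictly weaker than the existence of a complete one,
even for $n=\infty$.

\begin{thmz}
An extension is $n$-complete if and only if its homotopy sequence
$$\pi_{n+1}(A_E)\to\pi_{n+1}(A_B)\to\pi_n(\K)\to\pi_n(A_E)\to\cdots$$
exists and is exact, and the same holds for all its pull-backs. It is
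$\infty$-complete if and only if $\pi$ has the homotopy lifting property for
all cubes.
\end{thmz}

Section \ref{sec:int} deals with integration. Its first result has no
hypothesis.

\begin{thmz}
For every extension and every Ehresmann connection, $\G(A_E)$ is generated by
$\G(\K)$ and the horizontal paths. A complete set of relations is given by
concatenation, holonomy and curvature, each imposed wherever the parallel
transport involved in it is defined.
\end{thmz}

This presentation determines $\M$ in terms of $A_B$, $\K$, the parallel
transport and the curvature. It also determines a larger set $\Mh$. The
elements of $\Mh$ are the pairs $(w,g)$, with $w$ in the isotropy of $A_B$ and
$g\in\G(\K)$, such that $\iota(g)$ is a horizontal lift of the constant path
$w$. The main result is the following.

\begin{thmz}
Let $\K\hookrightarrow A_E\twoheadrightarrow A_B$ be any extension. Then $A_E$
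is integrable if and only if $\K$ is integrable and $\Mh$ is discrete near
identities.

If $A_B$ is integrable, then $A_E$ is integrable if and only if $\K$ is
integrable and $\M$ is discrete near identities.
\end{thmz}

When paths and their homotopies can be lifted, the presentation reduces to a
transgression, provided one takes into account the normal subgroupoid
$\V\subset\G(\K)$ generated by \emph{vanishing cycles}.

\begin{thmz}
If $\pi$ lifts $A_B$-paths and $A_B$-homotopies, there is an exact sequence
$$\pi_2(A_B)\ltimes E\xrightarrow{\ \partial\ }\G(\K)/\V\to\G(A_E)\to\G(A_B)\to1.$$
If the extension is $1$-complete, then $\V$ is trivial.
\end{thmz}

One might hope that $\pi_2(A_B)$ governs integrability for every extension.
This is false. Example \ref{ex:MM} is a clean, non-integrable semi-direct
product $T\RR\ltimes\K$ with $\K$ integrable; the existence of a
non-integrable semi-direct product of integrable algebroids was left open in
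the introduction of \cite{MM}. Example \ref{ex:hemi} shows that, in the absence
of path lifting, spheres and vanishing cycles together do not account for $\M$
either. For such extensions our description of $\M$ is the presentation.

The splitting of a path and the curvature integral are taken from \cite{Br},
and the integrability theorem rests on the criterion of Crainic and Fernandes
\cite{CF}. For $TE\to TB$, the characterization of fibrations is due to
Meigniez \cite{Me}, and our patching argument adapts ideas of \cite{Me} and of
Weiss \cite{We}. Lifting properties for algebroid homotopies occur as
hypotheses in \cite{St}. A presentation of $\G(A)$ by means of a local groupoid
was given by Fernandes and Michiels \cite{FM}.

\tableofcontents

\section{Generalities on Lie algebroids}\label{sec:gen}

All manifolds are Hausdorff, except possibly spaces of arrows, and $I=[0,1]$.
The anchor of a Lie algebroid $A$ is written $\sharp$, and
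$\g^A_x=\ker\sharp_x$.

\subsection{Paths and cubes}
An \textbf{$A$-map} on a manifold $X$ is a Lie algebroid morphism $TX\to A$. It
is \emph{trivial} if it is zero over a constant point. Such maps can be composed
with smooth maps $X'\to X$ and glued along open covers. We write them as if
they were functions on $X$, so that $C(\cdot,s)$ denotes the restriction of $C$
to a slice.

By an $A$-map on a compact set $Y\subset\RR^d$ we mean a germ along $Y$. A
\emph{homotopy relative to} $Z\subset Y$ is an $A$-map on $Y\times I$ that is
independent of the last coordinate near $Y\times\partial I$ and near
$Z\times I$. An $A$-map on a cube is \emph{sitting} if near each face it is
independent of the normal coordinate. Every cube becomes sitting after a
reparametrization, and sitting cubes can be concatenated.

The $A$-maps on $I$ are the $A$-paths. An $A$-homotopy is an $A$-map $C(t,\eps)$
on $I^2$ whose sides $t=0,1$ are trivial. The Weinstein groupoid $\G(A)$
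consists of the homotopy classes $[c]$ of $A$-paths. Any $A$-map $C$ on $I^2$
satisfies
\begin{equation}\label{eq:square}
[C(1,\cdot)]\,[C(\cdot,0)]=[C(\cdot,1)]\,[C(0,\cdot)],
\end{equation}
see \cite[Prop.~A.1]{Br}. Conversely, four sitting paths that satisfy this
relation are the sides of a sitting square, obtained by reparametrizing a
homotopy between the two concatenations. Higher homotopy groups are recalled in
Appendix \ref{app}.

\begin{thm}[{\cite[Thm.~4.1]{CF}}]\label{thm:CF}
A Lie algebroid $A$ is integrable if and only if the following holds: whenever
$v_n\in\g^A_{x_n}$ converges to some $0_x$ and the constant paths $v_n$ are
trivial in $\G(A)$, one has $v_n=0$ for large $n$. In that case $\G(A)$ is a
source simply connected Lie groupoid integrating $A$.
\end{thm}

Only central $v_n$ are considered in \cite{CF}. This makes no difference,
because the exponential map of a Lie groupoid is injective near the zero
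section. We also use that subalgebroids of integrable algebroids are
integrable, and that a morphism of integrable algebroids induces a smooth
morphism of Weinstein groupoids \cite[\S3]{MM}.

\subsection{Pull-backs of extensions}
For $b\in B$ we put $E_b=p^{-1}(b)$ and $\K_b=\K|_{E_b}$. A \textbf{lift} of an
$A_B$-map $u$ is an $A_E$-map $c$ with $\pi\circ c=u$. The lifts of the trivial
map at $b$ are the $\K_b$-maps.

If $u$ is an $A_B$-map on $X$, the fibre product \cite{HM}
$$A_u=\{(\xi,v)\in TX\times A_E:\ u(\xi)=\pi(v)\}$$
is a Lie algebroid over $X\times_BE$. It is an extension of $TX$ whose fibres
are the $\K_b$, and we call it the \textbf{pull-back} along $u$. Lifts of $u$
are the same as $A_u$-maps on $X$ that project to the identity of $TX$.

An $A_B$-path $a$ extends to $\RR$: compose it with a map from $\RR$ to its
domain that is the identity near $I$. We can thus regard $A_a$ as an extension
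of $T\RR$, and we write $\K_t$ for its fibre over $t$.

\section{Ehresmann Connections}\label{sec:conn}

An \textbf{Ehresmann connection} is a splitting $h:p^*A_B\to A_E$ of $\pi$. We
fix one. Its curvature is
$$\omega(\alpha,\beta)=[h\alpha,h\beta]-h[\alpha,\beta]\in\Gamma(\K),
\qquad\alpha,\beta\in\Gamma(A_B).$$
Both $h$ and $\omega$ pull back to every $A_u$. A path is \emph{horizontal} if
it takes values in the image of $h$. We write $h(a)_y$ for the horizontal lift
of the $A_B$-path $a$ that \emph{ends} at $y$, when it exists. The connection is
\emph{complete} if it always exists.

\subsection{Parallel transport}
A section $\eta$ of a Lie algebroid $A$ generates local automorphisms $\Phi_r$
of $A$. They cover the flow $\phi_r$ of $\sharp\eta$, are defined wherever
$\phi_r$ is, and satisfy
\begin{equation}\label{eq:flow}
\tfrac{d}{dr}\,\Phi_{-r}\circ\sigma\circ\phi_r
=\Phi_{-r}\circ[\eta,\sigma]\circ\phi_r,\qquad\sigma\in\Gamma(A).
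\end{equation}

\begin{lem}\label{lem:flow}
Let $c$ be an $A$-map on $X$ with base map $\gamma$. Then
$\Phi_r\circ c+\eta\,\dd r$ is an $A$-map on the set of $(\xi,r)$ for which
$\phi_r(\gamma(\xi))$ is defined. It is the only one that restricts to $c$ at
$r=0$ and whose $\dd r$-component is the value of $\eta$.
\end{lem}

\begin{proof}
The map $\Phi_r+\eta\,\dd r$ is a morphism from the flow domain in
$A\times T\RR$ to $A$; see for instance \cite[\S5]{BFr}. This gives existence.
For uniqueness, the base map must follow the flow of $\sharp\eta$, and the
morphism equations are then linear differential equations in $r$ for the
remaining components.
\end{proof}

For an $A_B$-path $a$, the flow of $h(\partial_t)$ in $A_a$ gives the
\textbf{parallel transport} $\Phi^a_{r,t}$ from $\K_t$ to $\K_r$. It is defined
over those points whose horizontal lift exists from time $t$ to time $r$. The
next lemma is the local form of the curvature formula in \cite[Thm.~4.5]{Br}.

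\begin{lem}\label{lem:curv}
Let $u$ be an $A_B$-homotopy and $a_\eps=u(\cdot,\eps)$. Suppose that
$h(a_\eps)_y$ exists for every $\eps$. Then these paths form a lift of $u$
whose side $t=1$ is trivial and whose side $t=0$ is the $\K$-path
\begin{equation}\label{eq:curv}
\eps\longmapsto\int_0^1\Phi^{a_\eps}_{0,r}\,
\omega\bigl(u(\partial_t),u(\partial_\eps)\bigr)_{(r,\eps)}\,\dd r .
\end{equation}
Here $\omega$ is evaluated along $h(a_\eps)_y$.
\end{lem}

\begin{proof}
In $A_u$ put $\eta=h(\partial_t)$ and $\zeta=h(\partial_\eps)$, so that
$[\eta,\zeta]=\omega(u(\partial_t),u(\partial_\eps))$. Apply Lemma
\ref{lem:flow} to $\eta$ and to the trivial lift at $y$ of the side $t=1$. The
$\dd\eps$-component of the resulting lift at $t=0$ is
$\Phi_{-1}\circ\zeta\circ\phi_1$. By \eqref{eq:flow}, this is $\zeta$ plus the
integral \eqref{eq:curv}. At $t=0$ we have $u(\partial_\eps)=0$, so $\zeta$
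maps to zero in $A_E$.
\end{proof}

The class of \eqref{eq:curv} in $\G(\K)$ is denoted $\partial(u,y)$.

\subsection{Local lifts and patching}
In the next two lemmas $Z\subset Y\subset\RR^d$ are compact. Note that a germ
along $Y\times\{s\}\subset\RR^{d+1}$ is defined on all nearby slices.

\begin{lem}\label{lem:micro}
Let $u$ be an $A_B$-map on $Y\times\{s\}\subset\RR^{d+1}$ and $v$ a lift of $u$
on $Z\times\{s\}$. Let $w$ be a lift of the slice $u(\cdot,s)$ on $Y$ that agrees
with $v(\cdot,s)$ near $Z$. Then $u$ has a lift on $Y\times\{s\}$ that has slice
$w$ and agrees with $v$ near $Z\times\{s\}$.
\end{lem}

\begin{proof}
Work in $A_u$. The base map of $v$ is a local section of a submersion, so its
image is a submanifold. A partition of unity therefore gives a section $\eta$
of $A_u$ that projects to $\partial_s$ and equals $v(\partial_s)$ along this
image near $Z\times\{s\}$. Apply Lemma \ref{lem:flow} to $\eta$ and $w$. The
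result is a lift, and by uniqueness it agrees with $v$ near $Z\times\{s\}$.
\end{proof}

A homotopy between two lifts of $u$ is \textbf{vertical} if it projects to the
constant homotopy of $u$.

\begin{lem}\label{lem:patch}
Let $u$ be an $A_B$-map on $Y\times I$ and $v$ a lift on $Z\times I$. Let
$0=s_0<\dots<s_l=1$, and let $w_i$ be lifts on $Y\times[s_{i-1},s_i]$ that agree
with $v$ near $Z\times[s_{i-1},s_i]$. Suppose that $w_i(\cdot,s_i)$ and
$w_{i+1}(\cdot,s_i)$ are vertically homotopic relative to $Z$ for $0<i<l$. Then
$u$ has a lift on $Y\times I$ that agrees with $v$ near $Z\times I$, with $w_1$
near $Y\times\{0\}$, and with $w_l$ near $Y\times\{1\}$.
\end{lem}

\begin{proof}
Let $T(\xi,\tau)$ be the vertical homotopy at $s_i$, and regard $u$ as
independent of $\tau$. Near $(Z\times I\cup Y\times\partial I)\times\{s_i\}$ a
lift is given by $v$, by $w_i$ near $\tau=0$, and by $w_{i+1}$ near $\tau=1$.
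Lemma \ref{lem:micro} extends $T$ to a lift $T(\xi,\tau,s)$, for $s$ near $s_i$,
that agrees with these. Let $\chi$ rise from $0$ to $1$ in a small interval
around $s_i$. Then $T(\xi,\chi(s),s)$ is a lift of $u$ that passes from $w_i$ to
$w_{i+1}$ and equals $v$ for $\xi$ near $Z$.
\end{proof}

By compactness of $I$, a subdivision as in the lemma can be extracted from
lifts given near every slice, with prescribed ones at $s=0$ and $s=1$.

\section{Homotopy Lifting}\label{sec:lift}

\subsection{Lifting problems}
Put $J^d=I^d\times\{0\}\cup\partial I^d\times I$, and denote the last coordinate
by $t$.

\begin{defn}
A \textbf{lifting problem} of dimension $d$ consists of an $A_B$-map $u$ on
$I^d\times I$ and a lift $v$ on $J^d$. A \emph{solution} is a lift on
$I^d\times I$ that agrees with $v$ near $J^d$. A \emph{lid} is a lift of
$u(\cdot,1)$ on $I^d$ that agrees with $v(\cdot,1)$ near $\partial I^d$. The
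problem has \emph{type $(k,m)$} if $d=k+m$ and $u$ is independent of the first
$k$ coordinates.
\end{defn}

Every problem of dimension $d$ has type $(0,d)$, while a problem of type $(k,0)$
involves only a single $A_B$-path. Type $(0,0)$ asks to lift a path from a given
point. Type $(1,0)$ asks to carry a $\K$-path along two given lifts of one
$A_B$-path.

\begin{prop}\label{prop:reduce}
Suppose that all problems of type $(k,0)$ with $k\le n$ are solvable. Then all
problems of dimension at most $n$ are solvable. If moreover all problems of type
$(n+1,0)$ have lids, then so do all problems of dimension $n+1$.
\end{prop}

\begin{proof}
We treat type $(k,m)$ by induction on $m$, for all $k$ at once. Let $m\ge1$ and
$d=k+m\le n+1$, and let $s$ be the last coordinate of $I^d$.

Fixing $s$ gives a problem of type $(k,m-1)$ and dimension $d-1\le n$, which is
solvable. By Lemma \ref{lem:micro}, a solution extends to nearby values of $s$,
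in agreement with $v$ near $J^{d-1}$. Near $s=0$ and $s=1$ we use $v$ itself.

Let $w$ and $w'$ be two solutions on the same slice. Introduce a new coordinate
$\tau\in I$ on which $u$ does not depend. Take the lift $w$ near $\tau=0$, the
lift $w'$ near $\tau=1$, and the slice of $v$ near $I\times J^{d-1}$. These agree
on overlaps and define a problem of type $(k+1,m-1)$.

If $d\le n$, this problem is solvable. A solution is a vertical homotopy from $w$
to $w'$ relative to $J^{d-1}$. Lemma \ref{lem:patch}, with $Y=I^{d-1}\times I$
and $Z=J^{d-1}$, now solves the original problem.

If $d=n+1$, this problem has a lid. A lid is a vertical homotopy, relative to
$\partial I^{d-1}$, between the restrictions of $w$ and $w'$ to $t=1$. Applying
Lemma \ref{lem:patch} to the restrictions to $t=1$ gives a lid for the original
problem.
\end{proof}

\subsection{The exact sequence}

\begin{defn}
Let $1\le n\le\infty$. The extension is \textbf{$n$-complete} if, for every
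$A_B$-map $a$ on $\RR$ and every $t$, the inclusion $\K_t\subset A_a$ is bijective
on $\pi_0$ and on $\pi_j$ for all $j\le n$ and all base points.
\end{defn}

For $n=1$ this says that $\G(\K_t)\to\G(A_a)$ is an equivalence of groupoids. A
complete connection gives $A_a\cong\K_t\times T\RR$, so it makes the extension
$\infty$-complete.

\begin{thm}\label{thm:lift}
For $1\le n\le\infty$, the following are equivalent.
\begin{enumerate}[(a)]
\item The extension is $n$-complete.
\item The problems of type $(k,0)$ with $k\le n$ are solvable, and those of type
$(n+1,0)$ have lids.
\item The problems of dimension at most $n$ are solvable, and those of dimension
$n+1$ have lids.
\item For all $x\in E$, with $b=p(x)$, there are maps $\partial$ that make the
sequence
\begin{multline*}
\pi_{n+1}(A_E,x)\to\pi_{n+1}(A_B,b)\xrightarrow{\partial}\pi_n(\K_b,x)
\to\pi_n(A_E,x)\to\cdots\\
\cdots\to\pi_1(A_B,b)\xrightarrow{\partial}\pi_0(\K_b)\to\pi_0(A_E)\to\pi_0(A_B)
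\end{multline*}
exact, and the same is true for every pull-back $A_u\to TX$.
\end{enumerate}
For $n=\infty$ the conditions on lids are omitted and the sequence is infinite.
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Consider a problem of type $(k,0)$ over a path $a$, and view
$v$ as an $A_a$-map. Choose a cut-off function $\chi$ on $\RR^k$, equal to $1$
near $\partial I^k$, such that $v$ is defined on
$\operatorname{supp}\chi\times I$. For $s\in I$ put
$$v_s(\xi)=v(\xi,s\chi(\xi)).$$
This is an $A_a$-map on $I^k$. Near $\partial I^k$ it is the $\K_s$-map
$v(\cdot,s)$.

Call \emph{filling at time $s$} a $\K_s$-map on $I^k$ that agrees with
$v(\cdot,s)$ near $\partial I^k$. Call it \emph{good} if it is homotopic to $v_s$
in $A_a$ relative to $\partial I^k$. By Lemma \ref{lem:compress}, fillings exist
for $k=n+1$, which gives the lids. By the same lemma, good fillings exist for
$k\le n$.

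Let $k\le n$. A homotopy between two good fillings at time $s$ is an $A_a$-map
on $I^{k+1}$ which is a $\K_s$-map near the boundary. Since $k+1\le n+1$, Lemma
\ref{lem:compress} shows that the two fillings are vertically homotopic relative
to $\partial I^k$.

By Lemma \ref{lem:micro}, a good filling at time $s$ extends to a lift $w$ for
times $s'$ near $s$, which agrees with $v$ near $\partial I^k$. At $s=0$ we take
$w=v$. Every slice $w(\cdot,s')$ is good. Indeed, up to homotopy relative to the
boundary, $w(\cdot,s')$ and $v_{s'}$ are obtained from $w(\cdot,s)$ and $v_s$ by
attaching the same collar, namely the restriction of $v$ to
$\partial I^k\times[s,s']$. Lemma \ref{lem:patch} now gives a solution.

(b)$\Rightarrow$(c). This is Proposition \ref{prop:reduce}.

(c)$\Rightarrow$(d). Condition (c) is inherited by pull-backs, so it suffices to
treat $\pi$ itself. Consider
$$\pi_*:\pi_k(A_E,\K_b,x)\to\pi_k(A_B,b).$$
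It is onto for $k\le n+1$: given a sphere, solve the problem of dimension $k-1$
in which $v$ is trivial at $x$.

Suppose that two relative cubes have homotopic projections. The homotopy, the two
cubes, and the trivial lift near $J^{k-1}\times I$ form a problem of dimension
$k$. For $k\le n$, a solution is a homotopy between the two relative cubes, so
$\pi_*$ is bijective. For $k=n+1$, a lid is a homotopy in $\K_b$ between their
boundaries, so the boundary map of the pair factors through $\pi_*$. The exact
sequence of the pair $(A_E,\K_b)$ thus yields the stated sequence. Exactness at
$\pi_0(A_E)$ follows by lifting paths.

(d)$\Rightarrow$(a). The sets $\pi_j(T\RR)$ are trivial for all $j\ge0$. So
exactness for $A_a\to T\RR$, at all base points, is (a).
\end{proof}

\begin{ex}\emph{Highly connected fibres.}
Suppose that each $\K_b$ has a single orbit and trivial $\pi_1,\dots,\pi_n$. Then
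fillings exist for $k\le n+1$, and any two are vertically homotopic for $k\le n$.
Lemmas \ref{lem:micro} and \ref{lem:patch} give (b), so the extension is
$n$-complete. This applies to $TE\to TB$, and to the pull-back algebroid
$p^!A_B\to A_B$, whenever $p$ has $n$-connected fibres.

For instance, a coordinate projection $\RR^{n+3}\setminus\{0\}\to\RR$ is
$n$-complete. If $U\subset\RR^3$ is the Whitehead manifold, the projection
$(\RR^3\times(\RR\setminus\{0\}))\cup(U\times\{0\})\to\RR$ is $\infty$-complete.
Neither is a fibre bundle, so neither has a complete connection.
\end{ex}

\section{Integration}\label{sec:int}

\subsection{Splitting paths and homotopies}
In this subsection the extension and the connection are arbitrary.

\begin{thm}\label{thm:pres}
The groupoid $\G(A_E)$ is generated by the arrows of $\G(\K)$ and by one arrow
$\langle c\rangle$ for each horizontal path $c$, subject to the following
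relations.
\begin{enumerate}
\item[(R0)] The products of $\G(\K)$ hold. The arrow $\langle c\rangle$ is
invariant under reparametrization, and
$\langle c\rangle=\langle c|_{[t,1]}\rangle\langle c|_{[0,t]}\rangle$.
\item[(R1)] If a $\K$-path $k$ can be transported along the whole of $a$, and
$\Phi^a_{1,0}k$ runs from $y$ to $y'$, then
$$\langle h(a)_{y'}\rangle\,[k]=[\Phi^a_{1,0}k]\,\langle h(a)_y\rangle.$$
\item[(R2)] In the situation of Lemma \ref{lem:curv},
$$\langle h(a_0)_y\rangle=\langle h(a_1)_y\rangle\,\partial(u,y).$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathcal P$ be the groupoid over $E$ with this presentation. By (R0),
trivial horizontal paths are identities in $\mathcal P$. The relations hold in
$\G(A_E)$, by \eqref{eq:square} applied to the squares of Lemmas \ref{lem:flow}
and \ref{lem:curv}. So there is a morphism $\mathcal P\to\G(A_E)$. We construct
its inverse $W$.

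\emph{Short paths.} Let $c$ be an $A_E$-path and $a=\pi\circ c$. Call $c$
\emph{short} if, for each $t$, the horizontal lift of $a$ passing through the base
point of $c(t)$ at time $t$ exists on all of $I$. Flowing $c(t)$ by
$h(\partial_t)$ in $A_a$ for time $r-t$ then gives a lift $\hat c(t,r)$ of $a(r)$
on $I^2$. It is horizontal in $r$ and restricts to $c$ on the diagonal. Its side
$\hat c(1,\cdot)$ is $h(a)_y$, where $y$ is the end point of $c$. Its side
$\hat c(\cdot,0)$ is the $\K$-path
\begin{equation}\label{eq:split}
k_c(t)=\Phi^a_{0,t}\bigl(c(t)-h(a(t))\bigr).
\end{equation}
Put $W(c)=\langle h(a)_y\rangle[k_c]$. The diagonal of $I^2$ is homotopic to the
concatenation of these two sides, so $W(c)$ maps to $[c]$ in $\G(A_E)$.

Subpaths of a short path are short. Relation (R1) for the restriction of $\hat c$
to $[t_0,1]\times[0,t_0]$, together with (R0), gives
$$W(c)=W(c|_{[t_0,1]})\,W(c|_{[0,t_0]}).$$

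\emph{Arbitrary paths.} By compactness, any $A_E$-path can be cut into short
pieces. Define $W$ as the product of its values on the pieces. Passing to a common
refinement shows that the product does not depend on the subdivision. By (R0), $W$
is invariant under reparametrization and takes concatenations to products.

\emph{Homotopies of short paths.} Let $C(t,\eps)$ be an $A_E$-homotopy such that
all $c_\eps=C(\cdot,\eps)$ are short. Let $u=\pi\circ C$, and let $y$ be the
common end point. Flowing $C(t,\eps)$ by $h(\partial_t)$ in $A_u$ for time $r-t$
gives a lift $\hat C(t,r,\eps)$ of $u(r,\eps)$ on $I^3$. Its face $t=1$ is the
square of Lemma \ref{lem:curv}. Its face $r=0$ is a $\K$-map, whose sides are a
trivial path, $k_{c_0}$, $k_{c_1}$ and the path \eqref{eq:curv}. Hence
$[k_{c_1}]=\partial(u,y)[k_{c_0}]$ in $\G(\K)$. By (R2),
$$W(c_1)=\langle h(a_1)_y\rangle\,\partial(u,y)\,[k_{c_0}]
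=\langle h(a_0)_y\rangle[k_{c_0}]=W(c_0).$$

\emph{Arbitrary homotopies.} Let $C$ be any $A_E$-homotopy and $u=\pi\circ C$.
View $C$ as an $A_u$-map. The anchors of $h(\partial_t)$ and $h(\partial_\eps)$
are bounded on a compact neighbourhood of the image of its base map. So there is
$\delta>0$ such that $C\circ\lambda$ is short for every path $\lambda$ in $I^2$ of
length at most $\delta$.

Divide $I^2$ into square cells of side at most $\delta/2$. Let $\lambda_0$ and
$\lambda_1$ be the two edge paths from the lower left to the upper right corner of
a cell, parametrized smoothly. The paths $(1-\eps)\lambda_0+\eps\lambda_1$ have
length at most $\delta$. By the previous step,
$W(C\circ\lambda_0)=W(C\circ\lambda_1)$. Crossing the cells one at a time gives
$W(C(\cdot,0))=W(C(\cdot,1))$.

Thus $W$ is a morphism $\G(A_E)\to\mathcal P$, and $W[c]$ maps back to $[c]$.
Finally, $\K$-paths $k$ and horizontal paths $c$ are short, with $W(k)=[k]$ and
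$W(c)=\langle c\rangle$. The two morphisms are therefore inverse to each other.
\end{proof}

\subsection{The Monodromy Groupoid}
We say that the extension \textbf{lifts homotopies} if the problems of types
$(0,0)$ and $(1,0)$ are solvable. By Proposition \ref{prop:reduce}, all problems
of dimension at most one are then solvable. We shall use them with the direction
of $t$ reversed.

\begin{defn}
Let $a$ be an $A_B$-path and $C(\tau,t)$ a lift of $a(t)$ on $I^2$. Suppose that
$C(0,\cdot)=C(1,\cdot)$ and that $C(\cdot,0)$ is trivial. The class of the loop
$C(\cdot,1)$ in $\G(\K)$ is called a \textbf{vanishing cycle}. We denote by $\V$
the normal subgroupoid of $\G(\K)$ generated by the vanishing cycles.
\end{defn}

By \eqref{eq:square}, a vanishing cycle is trivial in $\G(A_a)$. Hence
$\V\subset\M$. A $1$-complete extension lifts homotopies and has trivial $\V$.

In the rest of this subsection, the extension lifts homotopies, and paths and
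homotopies are sitting. For each $A_B$-path $a$ and each $y$ over its end point,
choose a sitting lift $\ell(a,y)$ that ends at $y$. We take $\ell(a,y)=h(a)_y$
whenever the latter exists.

Let $u$ be an $A_B$-homotopy from $a_0$ to $a_1$. It has a lift $C$ that is
trivial at $y$ near $t=1$ and equals $\ell(a_i,y)$ near $\eps=i$, for $i=0,1$. The
side $C(0,\cdot)$ is a $\K$-path.

\begin{lem}\label{lem:welldef}
The class of $C(0,\cdot)$ in $\G(\K)/\V$ depends only on $u$ and $y$.
\end{lem}

\begin{proof}
Let $C'$ be another such lift, and put $k=C(0,\cdot)$ and $k'=C'(0,\cdot)$. For
each $\eps$, the paths $C(\cdot,\eps)$ and $C'(\cdot,\eps)$, joined by the trivial
path at $t=1$, form a problem of type $(1,0)$. The side $t=0$ of a solution is a
$\K$-path $d_\eps$ from the base point of $k(\eps)$ to that of $k'(\eps)$. Two
solutions can be glued along a common side, and the result exhibits the difference
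of their classes $[d_\eps]$ as a vanishing cycle. So
$$f(\eps)=[k'|_{[0,\eps]}]^{-1}\,[d_\eps]\,[k|_{[0,\eps]}]\in\G(\K)/\V$$
is well defined.

By Lemma \ref{lem:micro}, a solution extends to nearby values of $\eps$. At $t=0$
this extension is a $\K$-square with two sides along $k$ and $k'$. By
\eqref{eq:square}, $f$ is locally constant, hence constant. For $\eps=0,1$ the two
paths coincide and we may take $d_\eps$ trivial. Therefore
$[k']^{-1}[k]=f(1)=f(0)=1$.
\end{proof}

We denote this class by $\partial(u,y)$. It is given by the curvature integral
\eqref{eq:curv} whenever Lemma \ref{lem:curv} applies.

\begin{thm}\label{thm:trans}
Suppose that the extension lifts homotopies.
\begin{enumerate}[(i)]
\item Every arrow of $\G(A_E)$ has the form $[\ell(a,y)]\,\iota(g)$ with
$g\in\G(\K)$.
\item One has $[\ell(a_0,y)]\,\iota(g_0)=[\ell(a_1,y)]\,\iota(g_1)$ if and only if
there is an $A_B$-homotopy $u$ from $a_0$ to $a_1$ such that
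$g_1=\partial(u,y)\,g_0$ in $\G(\K)/\V$.
\item On spheres, $\partial(\cdot,y)$ induces a homomorphism defined on
$\pi_2(A_B,p(y))$, and the sequence
$$\pi_2(A_B)\ltimes E\xrightarrow{\ \partial\ }\G(\K)/\V\to\G(A_E)\to\G(A_B)\to1$$
is exact. In particular, $\M/\V$ is the image of $\partial$.
\end{enumerate}
\end{thm}

Here $\pi_2(A_B)\ltimes E$ is the bundle of groups over $E$ with fibres
$\pi_2(A_B,p(y))$. For a complete connection we recover
\cite[Thms.~4.5 and 4.15]{Br}.

\begin{proof}
(i) Let $c$ be an $A_E$-path that ends at $y$, and put $a=\pi\circ c$. Solve the
problem of type $(1,0)$ formed by $c$, by $\ell(a,y)$, and by the trivial path at
$t=1$. Then apply \eqref{eq:square}.

(ii) The condition is sufficient, because \eqref{eq:square} gives
$[\ell(a_0,y)]=[\ell(a_1,y)]\,\iota(\partial(u,y))$. Conversely, suppose that the
two arrows are equal, and let $k$ represent $g_1g_0^{-1}$. Then $\ell(a_0,y)$,
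$\ell(a_1,y)$, $k$ and the trivial path at $y$ are the sides of a sitting square
$C$ in $A_E$. Its projection $u$ is an $A_B$-homotopy from $a_0$ to $a_1$, and
$\partial(u,y)=[k]$.

(iii) Consider a homotopy of spheres $u_\sigma$. By Lemma \ref{lem:micro}, a lift
of $u_\sigma$ with three trivial sides extends to nearby $\sigma$ with the same
three sides trivial. The fourth sides then form a $\K$-homotopy. So
$\partial(u_\sigma,y)$ is locally constant, hence constant. Concatenating lifts in
the variable $\eps$ shows that $\partial$ is a homomorphism. Exactness at
$\G(\K)/\V$ is (ii) with $a_0$ and $a_1$ trivial. Exactness at $\G(A_E)$ follows
from (i) and from (ii) with $a_1$ trivial. Surjectivity is path lifting.
\end{proof}

\begin{ex}\emph{Transitive kernels.}\label{ex:trans}
Suppose that every $E_b$ is connected and simply connected, and that every $\K_b$
is transitive. We claim that the extension lifts homotopies. Any two points of a
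fibre are joined by a $\K$-path, so type $(0,0)$ follows from Lemma
\ref{lem:patch}.

For type $(1,0)$, let $c_0$ and $c_1$ be the given lifts of $a$. By transitivity
and Lemma \ref{lem:micro}, there are local solutions near every time. At a point of
subdivision, two of them differ by an element of the isotropy group of $\G(\K)$ at
a point of $c_0$. As the fibre is simply connected, this element is represented by
a path in the isotropy Lie algebra \cite[\S3]{CF}. Lemma \ref{lem:flow}, for a
section of $A_a$ that projects to $\partial_t$ and extends $c_0$, carries that path
along all of $c_0$. Concatenating with it, we correct the local solutions one after
another until Lemma \ref{lem:patch} applies.
\end{ex}

\subsection{Integrability}
The extension is again arbitrary. An element of an isotropy Lie algebra is
regarded as a constant path.

\begin{defn}
The \textbf{extended monodromy} $\Mh\subset A_B\times\G(\K)$ is the set of pairs
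$(w,g)$ such that, with $y=\trg(g)$, the vector $w$ lies in $\g^{A_B}_{p(y)}$, the
path $h(w)_y$ exists, and $\iota(g)=[h(w)_y]$.

Suppose that $\K$ is integrable. We call $\Mh$ \textbf{discrete near identities}
if, whenever a sequence $(w_n,g_n)\in\Mh$ converges to some $(0_{p(x)},1_x)$, we
have $w_n=0$ and $g_n$ is an identity for large $n$. The same term is used for
$\M=\{g:(0,g)\in\Mh\}$.
\end{defn}

By Theorem \ref{thm:pres}, the equality $\iota(g)=[h(w)_y]$ means that
$g=\langle h(w)_y\rangle$ is a consequence of (R0)--(R2). If the extension lifts
homotopies, Theorem \ref{thm:trans} shows that it means
\begin{equation}\label{eq:Mhat}
g=\partial(u,y)\ \text{ in }\G(\K)/\V
\end{equation}
for some $A_B$-homotopy $u$ from $w$, reparametrized to be sitting, to the trivial
path.

\begin{thm}\label{thm:int}
Let $\K\hookrightarrow A_E\twoheadrightarrow A_B$ be any extension.
\begin{enumerate}[(i)]
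\item $A_E$ is integrable if and only if $\K$ is integrable and $\Mh$ is discrete
near identities.
\item If $A_B$ is integrable, then $A_E$ is integrable if and only if $\K$ is
integrable and $\M$ is discrete near identities.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $A_E$ is integrable. Then so is $\K$, and $\iota$ is smooth. Fix
$x\in E$ and a frame $e_1,\dots,e_q$ of $A_B$ near $p(x)$. For small
$\lambda\in\RR^q$ and $y$ near $x$, let $e(\lambda,y)\in\G(A_E)$ be the class of
the integral path of the section $h(\sum\lambda_ie_i)$ that ends at $y$. The map
$$\Psi(\lambda,g)=e(\lambda,\trg(g))^{-1}\,\iota(g)$$
is defined and smooth near $(0,1_x)$ in $\RR^q\times\G(\K)$.

At that point its differential restricts on $T\G(\K)$ to the inclusion of
$T_xE\oplus\K_x$ into $T_xE\oplus(A_E)_x$. It sends the $i$-th basis vector of
$\RR^q$ to $-h(e_i)_x$. It is therefore an isomorphism, and $\Psi$ is injective
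near $(0,1_x)$.

Let $(w_n,g_n)\in\Mh$ converge to $(0_{p(x)},1_x)$, and let $\lambda_n$ be the
coordinates of $w_n$. Since $\sharp w_n=0$, we have
$e(\lambda_n,\trg(g_n))=[h(w_n)_{\trg(g_n)}]$. Hence
$$\Psi(\lambda_n,g_n)=1_{\src(g_n)}=\Psi(0,1_{\src(g_n)}).$$
For large $n$ this forces $\lambda_n=0$ and $g_n=1_{\src(g_n)}$.

Conversely, suppose that $\K$ is integrable and that $\Mh$ is discrete near
identities. We verify the condition of Theorem \ref{thm:CF}. Let
$v_n\in\g^{A_E}_{x_n}$ converge to $0_x$, with $[v_n]=1$. Then $w_n=\pi(v_n)$ lies
in the isotropy of $A_B$ and tends to $0_{p(x)}$. For large $n$ the constant path
$v_n$ is short, so by \eqref{eq:split}
$$1=[v_n]=[h(w_n)_{x_n}]\,\iota[k_n],\qquad
k_n(t)=\Phi^{w_n}_{0,t}\bigl(v_n-h(w_n)\bigr).$$
Thus $(w_n,[k_n]^{-1})\in\Mh$.

By continuous dependence of flows on parameters, $k_n$ converges uniformly to
$0_x$. The class $[k_n]$ is the end point of the solution of the right invariant
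differential equation defined by $k_n$ on the Lie groupoid $\G(\K)$. Hence
$[k_n]\to1_x$. By discreteness, $w_n=0$ and $[k_n]=1$ for large $n$. But then $k_n$
is the constant path $v_n\in\g^{\K}_{x_n}$, and it is trivial in $\G(\K)$. Theorem
\ref{thm:CF} for $\K$ gives $v_n=0$ for large $n$.

(ii) If $(w,g)\in\Mh$, projecting the equality $\iota(g)=[h(w)_y]$ shows that
$[w]=1$ in $\G(A_B)$. When $A_B$ is integrable, Theorem \ref{thm:CF} therefore
gives $w_n=0$ for large $n$, for any sequence in $\Mh$ that converges to some
$(0_{p(x)},1_x)$. So $\Mh$ is discrete near identities if and only if $\M$ is.
\end{proof}

\begin{cor}\label{cor:pi2}
Consider a $1$-complete extension in which $A_B$ is integrable and
$\pi_2(A_B)=0$. Then $A_E$ is integrable if and only if $\K$ is. This applies in
particular to every $1$-complete extension of a Lie algebra.
\end{cor}

\begin{proof}
By Theorem \ref{thm:trans}, $\M$ is trivial. For a Lie algebra, $\pi_2$ is that of
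the simply connected Lie group \cite{BZ}, which vanishes.
\end{proof}

\subsection{Examples}
A closed $2$-form $\Omega$ on a manifold $X$ defines the Lie algebroid
$A_\Omega=TX\oplus\RR$, with bracket
$$[(\xi,f),(\xi',f')]=\bigl([\xi,\xi'],\ \xi f'-\xi'f+\Omega(\xi,\xi')\bigr).$$
A constant path $r\in\RR$ at $x$ is trivial in $\G(A_\Omega)$ exactly when $r$ is a
period of $\Omega$ on $\pi_2(X,x)$ \cite[\S3]{CF}. Below, $F=S^2\times S^2$ and
$\Omega=\sigma_1+\mu\sigma_2$, where $\sigma_1,\sigma_2$ are area forms of total
area $1$ on the two factors and $\mu$ is irrational. Pull-backs of $\Omega$ are
denoted by the same letter.

\begin{ex}\emph{A non-integrable semi-direct product.}\label{ex:MM}
Write $S^2=\RR^2\cup\{\infty\}$. Let $E$ be the complement in $F\times\RR$ of the
closed set
$$\bigl(S^2\times\{\infty\}\times(-\infty,0]\bigr)\ \cup\
\bigl(\{\infty\}\times S^2\times[0,\infty)\bigr),$$
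and let $p$ be the projection to $\RR$. Then $A_E=A_\Omega$ is a clean extension of
$T\RR$. The connection $h(\partial_t)=(\partial_t,0)$ has zero curvature, so
$A_E=T\RR\ltimes\K$.

The fibre $E_t$ is $S^2\times\RR^2$ for $t<0$, is $\RR^4$ for $t=0$, and is
$\RR^2\times S^2$ for $t>0$. The period groups are $\ZZ$, $0$ and $\mu\ZZ$
respectively. They are uniformly discrete, so $\K$ is integrable by Theorem
\ref{thm:CF}. On the other hand, $E$ is connected and contains spheres of areas $1$
and $\mu$. Its period group is the dense group $\ZZ+\mu\ZZ$, so $A_E$ is not
integrable.

This extension lifts homotopies, by Example \ref{ex:trans}, and $\pi_2(T\RR)=0$.
Hence $\M=\V$: the obstruction consists entirely of vanishing cycles. In
particular, $1$-completeness cannot be dropped from Corollary \ref{cor:pi2}.
\end{ex}

\begin{ex}\emph{An obstruction without vanishing cycles.}\label{ex:hemi}
View $F$ inside $B=\RR^3\times\RR^3$ as a product of unit spheres, and put
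$$E_0=\{(m,z)\in F\times B:\ m_1\cdot z_1>0,\ m_2\cdot z_2>0\}.$$
To make the projection to $B$ surjective, let $E$ be the disjoint union of $E_0$
and $U\times B$, where $U\subset F$ is an open ball. Then $A_E=A_\Omega$ is an
extension of $TB$, and $h(\partial_{z})=(\partial_{z},0)$ is a flat connection.

The components of the fibres are contractible, so $\K$ is integrable. Each of the
two components of $E$ is a fibre bundle over its image. It thus has a complete
connection over that image \cite{dH}, so $\V$ is trivial. Also $\pi_2(TB)=0$.
Nevertheless, $E_0$ contains the diagonal copy of $F$, so $A_E$ is not integrable
and $\M$ is not discrete. The lifting hypothesis of Theorem \ref{thm:trans} is
therefore needed.
\end{ex}

\begin{ex}\emph{A non-integrable base.}
Take $E=B=F$ and $A_B=A_\Omega$, which is not integrable. Let $A_E=TF\oplus\RR^2$
be defined in the same way by the $\RR^2$-valued form $(\sigma_1,\sigma_2)$, and let
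$\pi(\xi,r_1,r_2)=(\xi,r_1+\mu r_2)$. This is an integrable lift in the sense of
\cite{AA}. The kernel is the trivial line bundle spanned by $(-\mu,1)$, and
$\G(\K)=F\times\RR$.

For the connection $h(\xi,r)=(\xi,r,0)$, one finds at each point
$$\Mh=\{(i+\mu j,\,-j):\ i,j\in\ZZ\}\subset\RR\times\RR.$$
Its projection to the first factor is the dense monodromy group of $A_B$, yet $\Mh$
itself is a lattice. Theorem \ref{thm:int}(i) thus detects the integrability of
$A_E$.
\end{ex}

\appendix

\section{Relative spheres in a Lie algebroid}\label{app}

We denote by $\pi_0(A)$ the set of orbits of $A$. For $k\ge1$, the group
$\pi_k(A,x)$ consists of the $A$-maps on $I^k$ that are trivial at $x$ near
$\partial I^k$, up to homotopy relative to $\partial I^k$. After reparametrization,
these are the groups of \cite{Br,BZ}, and $\pi_1(A,x)$ is the isotropy group of
$\G(A)$ at $x$.

For a subalgebroid $L\subset A$, the set $\pi_k(A,L,x)$ is defined in the same way
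from the $A$-maps that are trivial near $J^{k-1}$ and are $L$-maps near the
remaining face. Homotopies are taken through maps of this kind.

The classical proofs of the compression criterion and of the exact sequence of a
pair \cite[\S4.1]{Ha} use only two operations: composition with maps between cubes,
and gluing along faces. The first can be performed with smooth maps, and the second
with sitting cubes. These results therefore hold for $A$-maps, as they do for any
sheaf on manifolds; compare \cite[\S2.4]{MW}.

\begin{lem}\label{lem:compress}
Let $n\ge1$, and suppose that $L\subset A$ is bijective on $\pi_j$ for
$0\le j\le n$ and all base points. Let $c$ be an $A$-map on $I^k$ that is an $L$-map
near $\partial I^k$.
\begin{enumerate}[(i)]
\item If $k\le n$, then $c$ is homotopic relative to $\partial I^k$ to an $L$-map.
\item If $k\le n+1$, then the germ of $c$ along $\partial I^k$ extends to an $L$-map
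on $I^k$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k=0$ this is surjectivity on orbits. Let $k\ge1$. Deform the identity of the
pair $(I^k,\partial I^k)$ smoothly into a map that collapses a neighbourhood of
$J^{k-1}$ to a point. Composing with $c$, we deform $c$, through $A$-maps that are
$L$-maps near $\partial I^k$, into a representative of a class in $\pi_k(A,L,x)$.

By the exact sequence of the pair, this class is trivial if $k\le n$. The
compression criterion then gives (i), and hence (ii) for $k\le n$. If $k=n+1$, the
class has trivial boundary, so the germ of $c$ along $\partial I^k$ is homotopic in
$L$ to a trivial one. Place this homotopy in a collar and extend trivially over the
rest of the cube.
\end{proof}

\end{document}
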